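# Orbifold braids and Artin groups via a convex cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allcock showed that the Artin groups of types $D_n$ and $\tilde D_n$ are normal subgroups, with complements $\mathbb Z/2$ and $\mathbb Z/2\times\mathbb Z/2$, of the braid groups of the plane with one and two cone points of order 2. We give a short proof, which also yields his results for the other five classical families. We cover a complexified mirror complement by convex sets, one for each chamber and each direction of projection. Straight segments between chambers supply transition functions with values in the Artin group, and their monodromy turns braids into words.

**AMS Classification:** 20F36. **Keywords:** Artin group, orbifold braid group.

## 1 Introduction

The goal of this note is a short proof, from the definitions, of Allcock's description [1] of the classical Artin groups by braids in orbifolds. No presentation of any braid group or fundamental group is assumed.

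The Artin group of a Coxeter diagram has a generator for each node. Two generators satisfy $xy=yx$, $xyx=yxy$ or $xyxy=yxyx$ according as their nodes are joined by zero, one or two edges. Our main concern is with two diagrams.

- In $D_n$ the nodes $3,\dots,n$ form a chain, and nodes 1 and 2 are joined to 3. (For $n=2$ there are no edges.) The generators of $\mathcal A(D_n)$ are $g_1,\dots,g_n$.
- In $\tilde D_n$ the nodes $3,\dots,n-1$ form a chain, nodes 1 and 2 are joined to 3, and nodes $n$ and $n+1$ are joined to $n-1$. (For $n=3$, each of 1, 2 is instead joined to each of 3, 4.) The generators of $\mathcal A(\tilde D_n)$ are $G_1,\dots,G_{n+1}$.

The braid space of a two-dimensional orbifold $L$ is $(L^n-\Delta_n)/S_n$, where $\Delta_n$ consists of the tuples with a repeated entry. Its orbifold fundamental group is the braid group $Z_n(L)$. An embedded arc joining two of the $n$ basepoints, and missing the other basepoints and the cone points, determines a *half twist*. In this braid the two endpoints trade places along the arc, passing each other counterclockwise.

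Let $k$ be the plane $\mathbb C$ with a cone point of order 2 at 0, and take real basepoints $b_1<0<b_2<\dots<b_n$. Let $h_1$ and $h_2$ be the half twists along arcs from $b_1$ to $b_2$ in the upper and lower half-planes respectively. For $j\ge3$ let $h_j$ be the half twist along $[b_{j-1},b_j]$.

**Theorem 1.1** (Allcock). *Let $n\ge2$. Then $g_j\mapsto h_j$ embeds $\mathcal A(D_n)$ in $Z_n(k)$ with index 2, and $Z_n(k)=\mathcal A(D_n)\rtimes\mathbb Z/2$. The generator of $\mathbb Z/2$ swaps $g_1$ and $g_2$ and fixes the other $g_j$.*

Let $K$ be the plane with cone points of order 2 at 0 and 1, and take basepoints $b_1<0<b_2<\dots<b_{n-1}<1<b_n$. Define $H_1,\dots,H_{n-1}$ in the same way as $h_1,\dots,h_{n-1}$. Let $H_n$ and $H_{n+1}$ be the half twists along arcs from $b_{n-1}$ to $b_n$ in the upper and lower half-planes respectively.

**Theorem 1.2** (Allcock). *Let $n\ge3$. Then $G_j\mapsto H_j$ embeds $\mathcal A(\tilde D_n)$ in $Z_n(K)$ as a normal subgroup of index 4, and $Z_n(K)=\mathcal A(\tilde D_n)\rtimes(\mathbb Z/2\times\mathbb Z/2)$. One factor $\mathbb Z/2$ swaps $H_1$ and $H_2$, the other swaps $H_n$ and $H_{n+1}$, and each fixes the remaining $H_j$.*

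These are two of the seven rows of table 1.1, all of which we will prove.

| diagram | features of the plane $L$ | $\Omega$ | range |
|---|---|---|---|
| $A_{n-1}$ | none | $1$ | $n\ge2$ |
| $B_n=C_n$ | one puncture | $1$ | $n\ge2$ |
| $D_n$ | one cone point | $\mathbb Z/2$ | $n\ge2$ |
| $\tilde A_{n-1}$ | one puncture | $\mathbb Z$ | $n\ge3$ |
| $\tilde B_n$ | one puncture, one cone point | $\mathbb Z/2$ | $n\ge3$ |
| $\tilde C_n$ | two punctures | $1$ | $n\ge2$ |
| $\tilde D_n$ | two cone points | $\mathbb Z/2\times\mathbb Z/2$ | $n\ge3$ |

*Table 1.1 (from [1]). In each row $Z_n(L)=\mathcal A\rtimes\Omega$, where $\mathcal A$ is the Artin group of the diagram. Cone points have order 2.*

The difficulty is to show that the braids satisfy no relations beyond the Artin relations. Allcock passes to the complement of the complexified mirrors of a reflection group. He then quotes Brieskorn [4] in the spherical case, and in the affine case sketches an adaptation of the cell decomposition of Nguyễn [10]. That step can also be obtained from van der Lek [13], or from the Salvetti complex [12] by way of the nerve theorem, as in [11]. Flechsig [7] gives a different proof, which allows cone points of higher order. It rests on a presentation of $Z_n(L)$ derived from orbifold mapping class groups in two earlier papers [6].

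We keep Allcock's passage to the mirror complement, but compute the fundamental group directly. A point $x+iy$ lies off the complexified mirrors exactly when the real line $t\mapsto x-ty$ enters some chamber. Specifying both $t$ and the chamber defines a convex set, and three such sets overlap only when their chambers lie in order along a line. So the words spelled by straight segments form a cocycle, and this cocycle inverts the map from words to braids. We need no cell decomposition, nerve theorem or fibration, and no homotopy has to be put in general position. The complement $\Omega$ appears as a group of constant paths, so the semidirect products need no braid calculations.

The statement proved in this way, theorem 2.1, is essentially that of [4], [10] and [13]. Our contribution is its proof by this cover, which we have not found in the literature. Several ingredients have precedents. Lemma 2.2 is a special case of the Matsumoto–Tits lemma [3, IV, §1.5], and positive paths between chambers go back to Deligne [5]. Kapranov and Schechtman [9, prop. 9.11] show, in their study of perverse sheaves, that the relations (2.2) below present the fundamental groupoid. Reading $x+iy$ as a point with a direction is a familiar device [14], and Goodman and Pollack [8] encode planar configurations by turning the direction of projection. Bessis [2] uses a contractible open set as a basepoint, and rotates it, in the setting of finite complex reflection groups.

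Section 2 contains the main argument. Section 3 deduces theorems 1.1 and 1.2, and section 4 completes the table.

## 2 The Artin group of a chamber

Let $G$ be a discrete group of isometries of $\mathbb R^n$. Fix a $G$-invariant, locally finite set of hyperplanes, called *mirrors*, whose reflections lie in $G$. These reflections generate a normal subgroup $W$. We use one textbook fact: $W$ acts simply transitively on the *chambers*, that is, the components of the complement of the mirrors [3, V, §3.2]. (For theorems 1.1 and 1.2 this is also checked directly at the end of section 3.)

Fix a chamber $C$. Let $S$ be the set of reflections in its walls and $\Omega$ its stabilizer in $G$, so that $G=W\rtimes\Omega$. The Artin group $\mathcal A$ has generators $a_s$ for $s\in S$. Whenever the walls of $r$ and $s$ meet along a codimension-two face of $C$, at angle $\pi/m$, it has the relation
$$a_ra_sa_r\cdots=a_sa_ra_s\cdots\qquad(m\text{ letters on each side}).$$

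Let $V_0\subset\mathbb C^n$ be the complement of the complexified mirrors, and choose a basepoint $p$ with real part in $C$. The orbifold fundamental group $\pi_1^{\rm orb}(V_0/G)$ consists of the pairs $(\alpha,g)$, where $g\in G$ and $\alpha$ is a homotopy class of paths in $V_0$ from $p$ to $gp$. The product is $(\alpha,g)(\beta,h)=(\alpha\cdot g\beta,gh)$.

For $s\in S$, only the mirror of $s$ separates $C$ from $sC$. So the segment $[p,sp]$ meets only that complexified mirror, and meets it at the midpoint $q$. We make a small detour there: let $\mu_s$ be the path $q+\zeta(p-q)$, where $\zeta$ runs from $1$ to $-1$ along the real axis, except for a small semicircle above 0.

**Theorem 2.1.** *The assignment $a_s\mapsto(\mu_s,s)$ embeds $\mathcal A$ as a normal subgroup of $\pi_1^{\rm orb}(V_0/G)$. Moreover $\pi_1^{\rm orb}(V_0/G)=\mathcal A\rtimes\Omega$, where $\omega\in\Omega$ acts by $a_s\mapsto a_{\omega s\omega^{-1}}$.*

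Call a directed segment in $\mathbb R^n$ *generic* if its ends lie in chambers and none of its points lies on two mirrors. It passes in turn through chambers $wC,\ ws_1C,\ \dots,\ ws_1\cdots s_dC$, with $w\in W$ and $s_j\in S$. Its *word* is the element $a_{s_1}\cdots a_{s_d}$ of $\mathcal A$.

**Lemma 2.2.** *All generic segments from a chamber $D$ to a chamber $E$ have the same word $T(D,E)$. If some segment from $D$ to a chamber $F$ meets $E$, then*
$$T(D,F)=T(D,E)\,T(E,F).\tag{2.1}$$

**Proof:** A segment from $D$ to $E$ crosses each of the finitely many mirrors separating them once, and meets no others. Call it *good* if it misses all intersections of these mirrors that have codimension at least 3.

We first extend words to good segments. Suppose a point of a good segment lies on $m\ge2$ mirrors. These cut a neighborhood of the point into $2m$ wedges of angle $\pi/m$ about a subspace of codimension two. The segment passes from one wedge, lying in $wC$ say, to the opposite wedge. The two routes around the subspace visit $wrC,wrsC,\dots$ and $wsC,wsrC,\dots$ for some $r,s\in S$. They spell the two sides of an Artin relation, and we let the point contribute their common value. A nearby segment either meets the subspace or takes one of the two routes. Hence the word of a good segment is a locally constant function of its ends.

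Fix $u\in D$. The segment $[u,v]$ is good whenever $v\in E$ avoids the affine span of $u$ with each forbidden intersection. These finitely many spans have codimension at least 2, so their complement in $E$ is connected, open and dense. Thus all good segments from $u$ to $E$ have the same word. Symmetrically, so do all good segments from $D$ to a given $v$. Any $u,u'\in D$ admit a $v$ with both $[u,v]$ and $[u',v]$ good, and the first claim follows.

For (2.1), move the far end of the segment slightly, off finitely many hyperplanes, so that it becomes generic and still meets $E$. Then cut it at a point of $E$. ∎

By construction $T(D,D)=1$, $T(C,sC)=a_s$, and $T(wD,wE)=T(D,E)$ for $w\in W$.

**Proof of theorem 2.1:** *The cover.* For $t\in\mathbb R$ and a chamber $D$, put
$$P_t(x+iy)=x-ty,\qquad U_t(D)=\{z\in\mathbb C^n\mid P_tz\in D\}.$$
The set $U_t(D)$ is open and convex, it contains $D$, and $gU_t(D)=U_t(gD)$ for $g\in G$. If a mirror has the real affine equation $f=0$, then
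$$f(P_tz)=\operatorname{Re}f(z)-t\operatorname{Im}f(z).$$
This vanishes for all $t$ if $f(z)=0$, and for at most one $t$ otherwise. There are only countably many mirrors, so the union of the sets $U_t(D)$ is exactly $V_0$.

*The complement.* From now on a path from $D$ to $E$ means a path in $V_0$ from $U_0(D)$ to $U_0(E)$, up to homotopies keeping its ends in these sets. The sets are convex and $p\in U_0(C)$. So such paths can be composed, and in a pair $(\alpha,g)$ we may regard $\alpha$ as a path from $C$ to $gC$.

The pairs with $g\in W$ form a normal subgroup $N$. The pairs $(\text{constant path},\omega)$ with $\omega\in\Omega$ form a complement to $N$, and conjugation by such a pair sends $(\alpha,w)$ to $(\omega\alpha,\omega w\omega^{-1})$. It remains to identify $N$.

*From words to paths.* Given chambers $D$ and $E$, choose $u\in D$, $v\in E$ and real numbers $t<t'$. There is a unique $z$ with $P_tz=u$ and $P_{t'}z=v$, and it depends continuously on the choices. The broken line $u\to z\to v$ lies in $V_0$, because its legs lie in $U_t(D)$ and $U_{t'}(E)$. The choices form a convex set, so they all give the same path $\sigma(D,E)$ from $D$ to $E$. In particular $\sigma(D,D)$ is trivial and $g\sigma(D,E)=\sigma(gD,gE)$ for $g\in G$.

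If a segment $[u,v]$ from $D$ to $F$ has an interior point $u'$ in $E$, then
$$\sigma(D,F)=\sigma(D,E)\,\sigma(E,F).\tag{2.2}$$
Indeed $u'=P_{t''}z$ for some $t''$ between $t$ and $t'$. So the same $z$ serves for all three paths, and the excursion $z\to u'\to z$ cancels.

Write $\sigma_w=(\sigma(C,wC),w)\in N$. By (2.2), a generic segment through $C,\ s_1C,\ \dots,\ s_1\cdots s_dC=wC$ gives $\sigma_w=\sigma_{s_1}\cdots\sigma_{s_d}$. Apply this to two short segments that pass on either side of a codimension-two face of $C$, from $C$ to the opposite chamber. We find that the $\sigma_s$ satisfy the Artin relations. So $a_s\mapsto\sigma_s$ defines a homomorphism $\psi:\mathcal A\to N$, whose image contains every $\sigma_w$. Conjugation by $\omega\in\Omega$ sends $\sigma_s$ to $\sigma_{\omega s\omega^{-1}}$.

*Surjectivity.* Given $(\alpha,w)\in N$, use compactness to cut $\alpha$ into pieces lying in successive members of the cover,
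$$U^j=U_{t_j}(D_j)\quad(j=0,\dots,d),\qquad U^0=U_0(C),\quad U^d=U_0(wC).\tag{2.3}$$
By convexity we may reroute the $j$th piece, keeping its ends, along two segments that meet at a point of $D_j$. Then $\alpha$ becomes a product of broken lines from $D_{j-1}$ to $D_j$, with corners at the cut points. Such a broken line is $\sigma(D_{j-1},D_j)$ if $t_{j-1}<t_j$, and $\sigma(D_j,D_{j-1})^{-1}$ if $t_{j-1}>t_j$. If $t_{j-1}=t_j$ then $U^{j-1}=U^j$ and it is trivial. So $(\alpha,w)$ is a product of elements $\sigma_{w'}^{\pm1}$, and $\psi$ is onto.

*Injectivity.* For overlapping sets $U=U_t(D)$ and $U'=U_{t'}(E)$ with $t\le t'$, define
$$c(U,U')=T(D,E),\qquad c(U',U)=T(D,E)^{-1}.$$
(If $t=t'$ then $D=E$ and both values are 1.) Suppose $z$ lies in $U$, $U'$ and $U''=U_{t''}(F)$, where $t\le t'\le t''$. Then $P_{t'}z\in E$ lies on the segment from $P_tz\in D$ to $P_{t''}z\in F$. So (2.1) gives
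$$c(U,U'')=c(U,U')\,c(U',U''),$$
and the identities for the other orderings of the three sets are rearrangements of this one.

We may therefore glue the spaces $U\times\mathcal A$ into a covering space of $V_0$, by identifying $(z,a)\in U\times\mathcal A$ with $(z,a\,c(U,U'))\in U'\times\mathcal A$. With $\alpha$ cut as in (2.3), its lift starting in the sheet $U^0\times\{1\}$ ends in the sheet $U^d\times\{\varphi(\alpha)\}$, where
$$\varphi(\alpha)=c(U^0,U^1)\,c(U^1,U^2)\cdots c(U^{d-1},U^d).$$
By homotopy lifting, $\varphi$ is a well-defined map $N\to\mathcal A$. It is a homomorphism because $c$ is $W$-invariant. The path $\sigma(C,sC)$, formed with $t=0$ and $t'=1$, passes through $U_0(C)$, $U_1(sC)$ and $U_0(sC)$. Hence
$$\varphi(\sigma_s)=T(C,sC)\,T(sC,sC)^{-1}=a_s.$$
So $\varphi\psi$ is the identity and $\psi$ is injective.

*The generators.* Finally we check that $\mu_s$ represents $\sigma(C,sC)$. Sliding $p$ straight to its real part deforms $\mu_s$ within its class, so we may take $p$ real. Then every point $q+\zeta(p-q)$ with $\operatorname{Im}\zeta>0$ lies in $V_0$, since some $P_t$ sends it to $p$. So we may push $\mu_s$ to the broken line through $\zeta=1,i,-1$. Its corner $z$ satisfies $P_{-1}z=p$ and $P_1z=sp$, as required. ∎

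## 3 The Artin groups $\mathcal A(D_n)$ and $\mathcal A(\tilde D_n)$

In this section we deduce theorems 1.1 and 1.2, using the same orbifold covers as [1]. Let $\Gamma$ be a discrete group of maps $z\mapsto\pm z+a$ with $a$ real, and put $L=\mathbb C/\Gamma$ and $G=\Gamma^n\rtimes S_n$. Take as mirrors the hyperplanes $x_l=\gamma x_j$, for $j\ne l$ and $\gamma\in\Gamma$. The reflection in such a mirror is $(x_j,x_l)\mapsto(\gamma^{-1}x_l,\gamma x_j)$, which lies in $G$.

Now $V_0$ consists of the tuples whose entries have distinct images in $L$. So the orbifold $V_0/G$ is the braid space of $L$, and theorem 2.1 says that
$$Z_n(L)=\mathcal A\rtimes\Omega,$$
with $\Omega$ permuting the generators as it permutes the walls of $C$.

Suppose the wall of $s$ is $x_l=\gamma x_j$. Along $\mu_s$ the points $\gamma z_j$ and $z_l$ trade places along the segment $[\gamma p_j,p_l]$, passing counterclockwise, while the other coordinates stay fixed. So $a_s$ is the half twist along the image of this segment in $L$, which will be an embedded arc in every case below. We need only write down $C$, $\Omega$ and $p$.

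**Proof of theorem 1.1:** Take $\Gamma=\{\pm1\}$, and identify $\mathbb C/\Gamma$ with $k$ by squaring. Let $C$ be the region
$$|x_1|<x_2<\dots<x_n.$$
It meets no mirror, and it is a simplicial cone bounded by the mirrors
$$x_2=x_1,\quad x_2=-x_1,\quad x_3=x_2,\quad\dots,\quad x_n=x_{n-1}.\tag{3.1}$$
So it is a chamber. Two of its walls meet at angle $\pi/3$ if their equations share exactly one variable, and at angle $\pi/2$ otherwise. Thus $\mathcal A=\mathcal A(D_n)$, with generators numbered in the order (3.1).

An element of $\Omega$ preserves the ordering of the $|x_j|$, so it does not permute the coordinates. Nor can it change the sign of any of $x_2,\dots,x_n$. Hence $\Omega$ is generated by $\tau_1:x_1\mapsto-x_1$, which swaps the first two walls and preserves the others.

Take $p=(i,1,2,\dots,n-1)$. The segments belonging to the walls are $[i,1]$, $[-i,1]$, $[1,2],\dots,[n-2,n-1]$. Squaring carries the first into the upper half-plane, the second into the lower half-plane, and the rest into the real axis. So the generators are $h_1,\dots,h_n$. ∎

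**Proof of theorem 1.2:** Take $\Gamma=\{z\mapsto\pm z+2m\mid m\in\mathbb Z\}$. Then $\mathbb C/\Gamma$ is the strip $0\le\operatorname{Re}z\le1$ with each edge folded about its real point. We identify it with $K$ so that $[0,1]$ is fixed and the folded edges become the rays $(-\infty,0]$ and $[1,\infty)$. The upper and lower halves of the open strip become the upper and lower half-planes.

Write $\|x\|$ for the distance from $x\in\mathbb R$ to $2\mathbb Z$. A real point lies on a mirror exactly when two of the $\|x_j\|$ agree. Let $C$ be the region
$$|x_1|<x_2<\dots<x_{n-1}<1-|1-x_n|.$$
On $C$ we have $\|x_1\|<\dots<\|x_n\|$, so it meets no mirror. It is a simplex, bounded by the mirrors (3.1) and the mirror $x_{n-1}=2-x_n$, so it is a chamber. The same rule for the angles gives $\mathcal A=\mathcal A(\tilde D_n)$, including when $n=3$.

An element of $\Omega$ preserves the ordering of the $\|x_j\|$, so it lies in $\Gamma^n$. It also preserves the range of each coordinate on $C$. These ranges are $(-1,1)$ for $x_1$, $(0,2)$ for $x_n$, and $(0,1)$ for the rest. Hence $\Omega\cong\mathbb Z/2\times\mathbb Z/2$, generated by $\tau_1$ and $\tau_2:x_n\mapsto2-x_n$. The first swaps the first two walls, the second swaps the last two, and each preserves the others.

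Take $p=(i,b_2,\dots,b_{n-1},1+i)$. The segments belonging to the walls are
$$[i,b_2],\quad[-i,b_2],\quad[b_{j-1},b_j]\ \ (3\le j\le n-1),\quad[b_{n-1},1+i],\quad[1-i,b_{n-1}].$$
They all lie in the strip, and their images are the arcs defining $H_1,\dots,H_{n+1}$. ∎

In these two cases the fact quoted in section 2 is immediate. Reflecting in the successive mirrors along a generic segment shows that $W$ is transitive on chambers. Multiplying the $n$ components gives a homomorphism from $G$ to the abelianization of $\Gamma$. It kills the reflection in every mirror and is injective on $\Omega$, so $W\cap\Omega=1$.

## 4 The other classical diagrams

The other five rows of table 1.1 follow in the same way. To replace a cone point of $\mathbb C/\Gamma$ by a puncture, we add the mirrors $x_j=a$ for every $j$ and every $a$ lying over that cone point. Their reflections lie in $G$, and $V_0/G$ is again the braid space. For a wall of this kind, $\mu_s$ carries one strand once around the puncture. For $\tilde A_{n-1}$ we instead regard the punctured plane as $\mathbb C/\mathbb Z$. The data are as follows, with $m$ ranging over $\mathbb Z$.

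| diagram | $\Gamma$ | points removed from $\mathbb C$ | chamber $C$ | $\Omega$ |
|---|---|---|---|---|
| $A_{n-1}$ | trivial | none | $x_1<\dots<x_n$ | $1$ |
| $B_n$ | $\pm z$ | $0$ | $0<x_1<\dots<x_n$ | $1$ |
| $\tilde A_{n-1}$ | $z+m$ | none | $x_1<\dots<x_n<x_1+1$ | $\langle\rho\rangle$ |
| $\tilde B_n$ | $\pm z+2m$ | $2\mathbb Z$ | $0<x_1<\dots<x_n<2-x_{n-1}$ | $\langle\tau_2\rangle$ |
| $\tilde C_n$ | $\pm z+2m$ | $\mathbb Z$ | $0<x_1<\dots<x_n<1$ | $1$ |

Each region is bounded by mirrors and meets none. It is a simplex or a simplicial cone, possibly times a line, and any two of its walls meet along a face of codimension two. Walls involving two variables obey the rule of section 3. A wall involving one variable meets the other wall involving that variable at angle $\pi/4$, and is orthogonal to the rest. This gives the stated diagrams.

In every row but the third, $\Omega$ is found as in section 3. Its elements preserve the ordering of the $x_j$, $|x_j|$ or $\|x_j\|$, so they lie in $\Gamma^n$, and they preserve the range of each coordinate. In the third row, a point of $C$ lists $n$ consecutive elements of the set $\{x_1,\dots,x_n\}+\mathbb Z$, and the action of $G$ leaves this set unchanged. So an element of $\Omega$ agrees at that point with a power of
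$$\rho(x_1,\dots,x_n)=(x_2,\dots,x_n,x_1+1).$$
Here $G$ acts freely off the mirrors, so $\Omega=\langle\rho\rangle\cong\mathbb Z$. Theorem 2.1 now completes the proof of table 1.1.

We close with the meaning of the proof for ordinary braids, where it recovers Artin's presentation. The map $P_t$ views a configuration of points in the plane from one direction, and $U_t(D)$ prescribes the order in which the points appear. To compute $\varphi$, one watches a braid from a direction in which no strands cross. Before a crossing occurs, one stops the motion and turns to a new direction, recording the crossings seen while turning. This works on $k$ and $K$ because $P_t$ commutes with the maps $z\mapsto\pm z+a$. It does not extend as it stands to the cone points of higher order treated in [7].

## References

[1] D. Allcock. Braid pictures for Artin groups. *Trans. Amer. Math. Soc.*, 354:3455–3474, 2002. arXiv:math/9907194.

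[2] D. Bessis. Finite complex reflection arrangements are $K(\pi,1)$. *Ann. of Math.*, 181:809–904, 2015.

[3] N. Bourbaki. *Groupes et algèbres de Lie, chapitres IV–VI*. Hermann, 1968.

[4] E. Brieskorn. Die Fundamentalgruppe des Raumes der regulären Orbits einer endlichen komplexen Spiegelungsgruppe. *Invent. Math.*, 12:57–61, 1971.

[5] P. Deligne. Les immeubles des groupes de tresses généralisés. *Invent. Math.*, 17:273–302, 1972.

[6] J. Flechsig. Mapping class groups for 2-orbifolds, arXiv:2305.04272; Braid groups and mapping class groups for 2-orbifolds, arXiv:2305.04273, 2023.

[7] J. Flechsig. Orbifold braid groups and complex braid groups. arXiv:2312.10498, 2023.

[8] J. E. Goodman and R. Pollack. On the combinatorial classification of nondegenerate configurations in the plane. *J. Combin. Theory Ser. A*, 29:220–235, 1980.

[9] M. Kapranov and V. Schechtman. Perverse sheaves over real hyperplane arrangements. *Ann. of Math.*, 183:619–679, 2016. Numbering as in arXiv:1403.5800.

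[10] Nguyễn Việt Dũng. The fundamental groups of the spaces of regular orbits of the affine Weyl groups. *Topology*, 22:425–435, 1983.

[11] L. Paris. $K(\pi,1)$ conjecture for Artin groups. *Ann. Fac. Sci. Toulouse Math.*, 23:361–415, 2014. arXiv:1211.7339.

[12] M. Salvetti. Topology of the complement of real hyperplanes in $\mathbb C^N$. *Invent. Math.*, 88:603–618, 1987.

[13] H. van der Lek. *The homotopy type of complex hyperplane complements*. PhD thesis, Nijmegen, 1983.

[14] M. Yoshinaga. Topology of hyperplane arrangements via real structure. arXiv:2408.02038, 2024.
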